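\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\bang}{{!}}
\newcommand{\Con}{{\sf Con}}
\newcommand{\Born}{{\sf Born}}
\newcommand{\coder}{{\sf coder}}
\newcommand{\dd}{{\sf d}}
\newcommand{\mm}{{\sf m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ox}{\otimes}
\newcommand{\rarr}{\rightarrow}
\newcommand{\Sm}{{\cal C}^\infty}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{prf}[1]{\begin{trivlist}\item[\hskip\labelsep{\bf Proof#1.}]}%
{\hspace*{\fill}$\Box$\end{trivlist}}

\begin{document}

\title{A short proof that convenient vector spaces\\ form a differential category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blute, Ehrhard and Tasson proved that convenient vector spaces and
bornological linear maps form a differential category whose coKleisli
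maps are the smooth maps. Their proof builds on the calculus of
Fr\"olicher, Kriegl and Michor, and above all on its exponential law.

We give a short proof which assumes none of that calculus. An extension
lemma reduces each universal property to a statement about real-valued
functions, and what remains is calculus in two real variables. Boman's
theorem is proved along the way, so only textbook analysis is quoted.
Cartesian closedness comes out as a corollary.
\end{abstract}

\section{Introduction}

{\it Differential linear logic}, due to Ehrhard and Regnier
\cite{ER1,ER2}, has a rule which turns a proof into its derivative. Its
categorical semantics is given by the {\it differential categories} of
Blute, Cockett and Seely \cite{BCS}. Blute, Ehrhard and Tasson
\cite[Theorem 6.6]{BET} showed that the {\it convenient vector spaces} of
Fr\"olicher and Kriegl \cite{FK} form a model, in which the rule is
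interpreted by an ordinary derivative. Here we give a short and complete
proof of their theorem.

A map between convenient vector spaces is called smooth when it
preserves smooth curves. The link with classical calculus is the
following result \cite{Bom}, which we prove in Section~\ref{sec:smooth}.

\begin{thm}[Boman, 1967]\label{thm:boman}
Let $f\colon\R^2\rarr\R$ be a function such that $f\circ c$ is $C^\infty$
for every $C^\infty$ curve $c\colon\R\rarr\R^2$. Then $f$ is $C^\infty$.
\end{thm}

The proof in \cite{BET} first develops a general theory. It constructs
separation and completion functors, characterizes smooth curves by
higher difference quotients, and makes the spaces of smooth curves and of
smooth maps into convenient vector spaces. It then proves the exponential
law, by reduction to a case quoted from \cite{KM}, and constructs the
differentiation operator. The exponential modality and its structure are
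obtained from these. Kerjean and Tasson \cite[Section 4]{KT} follow this
route with a weaker hypothesis on the topology. More recent work, such as
\cite{BCLS,Kol}, clarifies the categorical axioms, but does not concern
the analysis needed to build this model.

\medskip
None of the steps just listed is needed. We replace them by three
arguments.
\begin{itemize}
\item A linear extension exists as soon as it exists after composition
with each functional (Lemma~\ref{lem:ext}). This one lemma produces the
tensor product, the comonad and the Seely isomorphism from facts about
real-valued functions.
\item For real-valued $f$, the fact behind the Seely isomorphism is the
explicit formula
\[(w,u)\mapsto w\bigl(x\mapsto u(f(x,\cdot))\bigr),\]
where $w$ and $u$ are distributions. Taylor's formula justifies it
(Lemma~\ref{lem:fubini}), and no exponential law is involved.
\item One explicit curve (Lemma~\ref{lem:test}) gives both Boman's theorem
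and the boundedness of codereliction.
\end{itemize}
The differential axioms then follow by differentiating four identities
between Dirac distributions. This includes the chain rule, whose
verification is not written out in the arXiv version of \cite{BET}.

\medskip
The individual tools have a history. The embedding in a product of lines,
and its use to construct free convenient vector spaces, are due to
Fr\"olicher and Kriegl \cite[2.6.5, 5.1.1]{FK}; see also
\cite[23.6]{KM}. Lemma~\ref{lem:curve} is a form of the scalar test for
smoothness \cite[2.14]{KM}. Our curve is a variant of those in \cite{Bom}
and \cite[2.8]{KM}, and passing from pure to mixed derivatives by the
Fourier transform is a classical device. The displayed formula is
Schwartz's tensor product of distributions \cite[Theorem 5.1.1]{Hor};
related uses of Fubini and kernel theorems in linear logic appear in
\cite{KT,Ker}. Checking equations on Dirac distributions is the method of
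\cite{BET}. Our contribution is to show that these tools suffice, without
the general theory.

\section{Differential linear logic and differential categories}\label{sec:def}

We write $f;g$ for $f$ followed by $g$, write $\sigma$ for the symmetry of
a tensor product, and suppress associativity and unit isomorphisms.

Consider a symmetric monoidal closed category with finite biproducts, in
which $\ox$ is additive in each variable. It is a model of intuitionistic
linear logic, or {\it Seely model} \cite{Mel}, if it has a comonad
$(\bang,\rho,\epsilon)$ and natural isomorphisms
\[\mm\colon\bang A\ox\bang B\rarr\bang(A\times B),\qquad
\mm_0\colon I\rarr\bang 0\]
which make $\bang$ a symmetric monoidal functor from $\times$ to $\ox$
and satisfy
\begin{equation}\label{eq:seely}
\mm;\rho;\bang\langle\bang\pi_1,\bang\pi_2\rangle=(\rho\ox\rho);\mm.
\end{equation}
Applying $\bang$ to the diagonal, the sum and the zero maps of $A$, and
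composing with $\mm^{\pm1}$ and $\mm_0^{\pm1}$, gives natural maps
\[\Delta\colon\bang A\rarr\bang A\ox\bang A,\quad e\colon\bang A\rarr I,
\quad\nabla\colon\bang A\ox\bang A\rarr\bang A,\quad
\nu\colon I\rarr\bang A.\]
These form a {\it bialgebra modality}: $\bang A$ is a commutative and
cocommutative bialgebra, $\rho$ is a map of comonoids,
$\nabla;\epsilon=\epsilon\ox e+e\ox\epsilon$, and $\nu;\epsilon=0$.

A {\it codereliction} is a natural map $\coder\colon A\rarr\bang A$ such
that
\begin{description}
\item[{[dC.1]}] $\coder;e=0$,
\item[{[dC.2]}] $\coder;\Delta=\coder\ox\nu+\nu\ox\coder$,
\item[{[dC.3]}] $\coder;\epsilon=1$,
\item[{[dC.4]}] $(\coder\ox1);\nabla;\rho=
(\coder\ox\Delta);((\nabla;\coder)\ox\rho);\nabla$.
\end{description}
This is the structure required in \cite{BET}. Differential categories can
also be presented by a {\it deriving transformation}, a natural map
$\dd\colon A\ox\bang A\rarr\bang A$ such that
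\begin{description}
\item[{[d.1]}] $\dd;e=0$,
\item[{[d.2]}] $\dd;\Delta=(1\ox\Delta);(\dd\ox1)+
(1\ox\Delta);(\sigma\ox1);(1\ox\dd)$,
\item[{[d.3]}] $\dd;\epsilon=1\ox e$,
\item[{[d.4]}] $\dd;\rho=(1\ox\Delta);(\dd\ox\rho);\dd$,
\item[{[d.5]}] $(1\ox\dd);\dd=(\sigma\ox1);(1\ox\dd);\dd$.
\end{description}
The presentations are equivalent, with $\dd=(\coder\ox1);\nabla$
\cite{BCS,BCLS}. We will not need this equivalence, since one calculation
verifies both lists.

\section{Convenient vector spaces}

\subsection{Bornology and completeness}

All vector spaces are real. A {\it bornology} on a set is a family of
subsets, called bounded, which contains the singletons and is closed under
subsets and finite unions. Maps which preserve bounded sets are called
{\it bornological}. Subsets and products carry the induced and product
bornologies.

In a vector space with a bornology, a sequence $(x_n)$ {\it Mackey
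converges} to $x$ if the set $\{(x_n-x)/\mu_n\}$ is bounded for some
positive numbers $\mu_n$ decreasing to $0$. It is {\it Mackey-Cauchy} if
$\{(x_m-x_n)/\mu_n \mid m\geq n\}$ is bounded for some such numbers.

\begin{defn}{\em
A vector space with a bornology is {\it convenient} if its bounded sets
are those of some Hausdorff locally convex topology, and every
Mackey-Cauchy sequence Mackey converges. These spaces and their
bornological linear maps form the category $\Con$.}
\end{defn}

In the language of \cite{BET}, the first condition says that the space is
separated and topological, and the second that it is Mackey-complete.

We give a convenient space $E$ the topology defined by all seminorms that
are bounded on bounded sets. This topology has the given bounded sets, and
its dual is the space $E'$ of bornological linear functionals. We use two
textbook facts: $E'$ separates points (Hahn--Banach), and a set is bounded
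if and only if every $\ell\in E'$ is bounded on it (Mackey's theorem
\cite[Theorem 3.18]{Rud}).

Mackey limits are topological limits, so they are unique. A linear
subspace is {\it Mackey-closed} if it contains the Mackey limits of its
sequences. Such a subspace of a convenient space is again convenient.

For a bornological set $X$, let $\Born(X,F)$ be the space of bornological
maps $X\rarr F$. A subset $U$ of it is bounded if $U(B)$ is bounded for
every bounded $B\subseteq X$. When only finite subsets of $X$ are bounded,
$\Born(X,\R)$ is the product $\R^X$.

\begin{lem}\label{lem:born}
Let $F$ be convenient.
\begin{enumerate}
\item $\Born(X,F)$ is convenient. If $X$ is also a vector space, the linear
maps form a Mackey-closed subspace $L(X,F)$.
\item The map $y\mapsto(\ell(y))_{\ell\in F'}$ identifies $F$ with a
Mackey-closed subspace of $\R^{F'}$.
\end{enumerate}
\end{lem}
\begin{prf}{}
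(1) The bounded sets are those of the seminorms
$T\mapsto\sup_{x\in B}p(Tx)$, with $B$ bounded and $p$ a continuous
seminorm on $F$. A Mackey-Cauchy sequence satisfies
\[p(T_mx-T_nx)\leq C_{B,p}\,\mu_n\qquad(x\in B,\ m\geq n).\]
So it has a pointwise limit $T$. Letting $m\rarr\infty$ shows that $T$ is
bornological and is the Mackey limit. Pointwise limits preserve linearity.

(2) By the two facts above, the map is injective and induces the bornology
of $F$. A sequence in $F$ which Mackey converges in $\R^{F'}$ is therefore
Mackey-Cauchy in $F$, and its limit lies in $F$.
\end{prf}

\subsection{Extension of maps}

The {\it closed span} of a subset of a convenient space is the smallest
Mackey-closed subspace containing it, that is, the Mackey closure of its
linear span. The subset is {\it total} if this is the whole space. Every
subset is total in its own closed span.

Maps of $\Con$ preserve Mackey limits, so the inverse image of a
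Mackey-closed subspace is Mackey-closed. In particular, {\it two maps of
$\Con$ which agree on a total set are equal.}

\begin{lem}\label{lem:ext}
Let $D$ and $F$ be convenient, and let $j\colon X\rarr D$ and
$f\colon X\rarr F$ be functions, with $j(X)$ total. Suppose that for each
$\ell\in F'$ there is $\lambda_\ell\in D'$ with
$\lambda_\ell\circ j=\ell\circ f$. Then there is a unique bornological
linear map $\tilde f\colon D\rarr F$ with $\tilde f\circ j=f$.
\end{lem}
\begin{prf}{}
The $\lambda_\ell$ are the coordinates of a bornological linear map
$D\rarr\R^{F'}$ sending $j(x)$ to $f(x)\in F$. By Lemma~\ref{lem:born}(2),
the inverse image of $F$ is Mackey-closed. It contains $j(X)$, so it is
all of $D$. Uniqueness follows from totality.
\end{prf}

\section{Monoidal structure}

Let $E$ and $F$ be convenient, and let $\cal B$ be the set of bornological
bilinear forms on $E\times F$. Put $x\ox y=(b(x,y))_{b\in\cal B}$, and let
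$E\ox F$ be the closed span of these elements in $\R^{\cal B}$. This is the
completed tensor product used in \cite{BET}.

\begin{thm}\label{thm:smcc}
The category $\Con$ is symmetric monoidal closed with unit $I=\R$, it has
finite biproducts, and $\ox$ is additive in each variable. If
$X\subseteq E$ and $Y\subseteq F$ are total, then
$\{x\ox y\mid x\in X,\ y\in Y\}$ is total in $E\ox F$.
\end{thm}
\begin{prf}{}
The map $(x,y)\mapsto x\ox y$ is bilinear and bornological because its
coordinates are. If $b\colon E\times F\rarr G$ is bilinear and
bornological, then each $\ell\circ b$ is one of these coordinates. By
Lemma~\ref{lem:ext}, $b$ factors uniquely through $E\ox F$. Such maps $b$
also correspond to maps $E\rarr L(F,G)$, by the definition of the bornology
of $L(F,G)$. Thus, naturally,
\[\Con(E\ox F,G)\cong\Con(E,L(F,G)).\]
Taking $G=L(H,K)$ shows that $(E\ox F)\ox H$ represents bornological
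trilinear maps, and by symmetry so does $E\ox(F\ox H)$. The universal
properties therefore give associativity, symmetry and unit isomorphisms,
acting in the usual way on pure tensors.

Suppose a Mackey-closed subspace contains $x\ox y$ for all $x\in X$ and
$y\in Y$. Taking inverse images under $-\ox y$, and then under $x\ox-$,
shows that it contains all pure tensors. This proves the last assertion.
Coherence and additivity can thus be checked on iterated pure tensors,
where they are immediate. The biproducts are the spaces $E\times F$
and~$0$.
\end{prf}

\section{Smooth maps and differentiation}\label{sec:smooth}

From now on $E$, $F$ and $G$ denote convenient spaces. We reserve the term
$C^\infty$ for the classical notion on $\R$ and $\R^2$.

\subsection{Smooth curves}

A curve $c\colon\R\rarr E$ is {\it smooth} if it has derivatives of all
orders in the topology of $E$.

\begin{lem}\label{lem:curve}
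Let $E$ be a Mackey-closed subspace of $\Born(X,\R)$, and let
$c\colon\R\rarr E$. Suppose that $c(t)(x)$ is $C^\infty$ in $t$, and that
each of its $t$-derivatives is bounded when $t$ and $x$ range over bounded
sets. Then $c$ is smooth, and for each $t$,
\begin{equation}\label{eq:taylor}
c(t+h)=c(t)+hc'(t)+h^2r(h),\qquad
\{r(h)\mid 0<|h|\leq1\}\mbox{ bounded}.
\end{equation}
\end{lem}
\begin{prf}{}
Let $c_k(t)\in\Born(X,\R)$ be the $k$th pointwise derivative. By Taylor's
formula and the bound on $c_{k+2}$,
\[\frac{c_k(t+h)-c_k(t)}{h}=c_{k+1}(t)+h\,r_k(h),\]
with $r_k(h)$ bounded for $0<|h|\leq1$. Suppose $c_k$ takes values in $E$.
Taking $h=1/n$ exhibits $c_{k+1}(t)$ as a Mackey limit of elements of $E$,
so it lies in $E$. The same formula then gives $c_k'=c_{k+1}$ in $E$. The
result follows by induction.
\end{prf}

\begin{cor}\label{cor:curve}
A curve $c$ in $E$ is smooth if and only if $\ell\circ c$ is $C^\infty$ for
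all $\ell\in E'$. If $T$ is linear, $b$ is bilinear, both are bornological,
and $c,c_1,c_2$ are smooth curves, then $Tc$ and $b(c_1,c_2)$ are smooth,
with
\[(Tc)'=Tc',\qquad b(c_1,c_2)'=b(c_1',c_2)+b(c_1,c_2').\]
\end{cor}
\begin{prf}{}
If $c$ is smooth, so is $\ell\circ c$, since $\ell$ is continuous. For the
converse, apply Lemma~\ref{lem:curve} to $E\subseteq\R^{E'}$. In particular
(\ref{eq:taylor}) holds for every smooth curve, and substituting it into
$T$ and $b$ gives the two formulas. Their right sides are sums of curves of
the same form, so we may iterate.
\end{prf}

\subsection{Smooth maps}

\begin{defn}{\em
A function $f\colon E\rarr F$ is {\it smooth} if $f\circ c$ is smooth for
every smooth curve $c$. The set of these functions is $\Sm(E,F)$, and the
category they form is $\Sm$.}
\end{defn}

By Corollary~\ref{cor:curve}, bornological linear and bilinear maps are
smooth, and a smooth curve in $E\times F$ is a pair of smooth curves. For
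smooth $f\colon E\rarr\R$, write $\partial_v^kf(x)$ for the $k$th
derivative of $s\mapsto f(x+sv)$ at $0$. Put $\theta_n=2^{-n^2}$.

\begin{lem}\label{lem:test}
Let $f\colon E\rarr\R$ be smooth, let $k\geq1$, and let $(a_n)$ and $(b_n)$
be bounded sequences in $E$. Then the sequence
$\theta_n^k\,\partial_{b_n}^kf(\theta_na_n)$ is bounded.
\end{lem}
\begin{prf}{}
Choose a $C^\infty$ function $\varphi$ with support in $(2/3,4/3)$ and
equal to $1$ near $1$. Define
\[c(t)=\sum_{n\geq1}\theta_n\,\varphi(2^nt)\,
\bigl(a_n+(t-2^{-n})b_n\bigr).\]
The terms have disjoint supports. After applying $\ell\in E'$, the $i$th
derivative of the $n$th term is $O(2^{ni}\theta_n)$, uniformly in $t$.
This is summable in $n$, so $\ell\circ c$ is $C^\infty$ and $c$ is smooth.
For small $s$ we have $c(2^{-n}+s)=\theta_na_n+s\theta_nb_n$. The sequence
in the statement is therefore $(f\circ c)^{(k)}(2^{-n})$, and
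$(f\circ c)^{(k)}$ is bounded on $[0,1]$.
\end{prf}

\begin{prf}{ of Theorem~\ref{thm:boman}}
Multiplying by a $C^\infty$ cutoff, we may assume that $f$ has compact
support. We claim that each pure partial derivative $\partial_j^kf$, with
$j=1,2$ and $k\geq1$, is bounded. Otherwise there are points $z_n$ of the
support with $|\partial_j^kf(z_n)|\rarr\infty$. After a translation and
passage to a subsequence, we may assume that
\[|z_n|\leq\theta_n\quad\mbox{and}\quad
|\partial_j^kf(z_n)|\geq n\theta_n^{-k}.\]
This contradicts Lemma~\ref{lem:test}, with $a_n=z_n/\theta_n$ and with
$b_n$ the $j$th basis vector.

The case $k=1$ shows that $f$ is Lipschitz, hence continuous. Let $\hat f$
be its Fourier transform. Integrating by parts $k$ times along each line
in the $j$th direction shows that $|\xi_j|^k|\hat f(\xi)|$ is bounded. As
this holds for both $j$ and all $k$, the function $\hat f$ decreases
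faster than any power of $|\xi|$. By Fourier inversion, $f$ is $C^\infty$.
\end{prf}

\subsection{Differentiating smooth maps}

For smooth $f\colon E\rarr F$, let $df(x)(v)$ be the derivative at $0$ of
the smooth curve $t\mapsto f(x+tv)$.

\begin{lem}\label{lem:chain}
The map $df(x)\colon E\rarr F$ is linear and bornological. For every smooth
curve $c$ with $c(0)=x$, we have $(f\circ c)'(0)=df(x)(c'(0))$.
\end{lem}
\begin{prf}{}
Composing with functionals and translating, we may assume that $F=\R$ and
$x=0$. Clearly $df(0)$ is homogeneous. If it were not bornological, some
bounded sequence would satisfy $|df(0)(b_n)|\geq n/\theta_n$, contrary to
Lemma~\ref{lem:test} with $k=1$ and $a_n=0$.

Write $c(t)=tq(t)$, with $q(0)=c'(0)$. The curve $q$ is smooth, because
$\ell(q(t))=\int_0^1(\ell\circ c)'(st)\,ds$ for $\ell\in E'$. For $w\in E$,
the function $H(s,t)=f(sq(t)+tw)$ is $C^\infty$ along $C^\infty$ curves, so
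it is $C^\infty$ by Theorem~\ref{thm:boman}. Differentiating $H(t,t)$ gives
\[\frac{d}{dt}\Big|_{t=0}f(c(t)+tw)=\partial_sH(0,0)+\partial_tH(0,0)
=df(0)(c'(0))+df(0)(w).\]
The case $w=0$ is the chain rule, and the case $c(t)=tv$ is additivity.
\end{prf}

\section{Exponential structure}

Call $U\subseteq\Sm(E,\R)$ bounded if, for every smooth curve $c$ and every
$k\geq0$, the functions $(f\circ c)^{(k)}$ with $f\in U$ are uniformly
bounded on compact intervals. By the mean value theorem, this is the
bornology which \cite{BET} defines through difference quotients. The space
of {\it distributions}
\[\Sm(E,\R)'=L(\Sm(E,\R),\R)\]
is convenient by Lemma~\ref{lem:born}(1). It contains the Dirac
distributions $\delta_x\colon f\mapsto f(x)$, as one sees by taking $c$
constant.

\begin{defn}{\em
The space $\bang E$ is the closed span of $\{\delta_x\mid x\in E\}$ in
$\Sm(E,\R)'$.}
\end{defn}

This is the exponential modality of \cite{BET}.

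\begin{thm}\label{thm:adj}
The map $\delta\colon E\rarr\bang E$ is smooth, and composition with it is
a bijection
\[\Con(\bang E,F)\cong\Sm(E,F).\]
\end{thm}
\begin{prf}{}
If $c$ is a smooth curve, then $\delta_{c(t)}(f)=f(c(t))$. By the
definition of the bornology of $X=\Sm(E,\R)$, the curve $\delta\circ c$
satisfies the hypotheses of Lemma~\ref{lem:curve}. So $\delta$ is smooth,
and so is its composite with any map of $\Con$. Conversely, let
$f\colon E\rarr F$ be smooth. Lemma~\ref{lem:ext}, with
$\lambda_\ell(u)=u(\ell\circ f)$, gives a unique $\tilde f$ with
$\tilde f\circ\delta=f$.
\end{prf}

Thus $\bang$ is left adjoint to the inclusion $\Con\rarr\Sm$, with unit
$\delta$. The resulting comonad on $\Con$ has coKleisli category $\Sm$, and
is given by
\[\bang T(\delta_x)=\delta_{Tx},\qquad\epsilon(\delta_x)=x,\qquad
\rho(\delta_x)=\delta_{\delta_x}.\]
The next lemma takes the place of the exponential law.

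\begin{lem}\label{lem:fubini}
Let $f\colon E\times F\rarr\R$ be smooth. For $u\in\Sm(F,\R)'$, put
$f_u(x)=u(f(x,\cdot))$. Then $f_u$ is smooth, and
$\beta(w,u)=w(f_u)$ is a bornological bilinear form on
$\Sm(E,\R)'\times\Sm(F,\R)'$ with $\beta(\delta_x,\delta_y)=f(x,y)$.
\end{lem}
\begin{prf}{}
Fix a smooth curve $c_1$ in $E$, and define functions on $F$ by
\[g_k(t)(y)=\partial_t^k\,[f(c_1(t),y)],\qquad
r_k(t,h)=\frac{g_k(t+h)-g_k(t)-hg_{k+1}(t)}{h^2}.\]
For any smooth curve $c_2$ in $F$, the function $H(t,s)=f(c_1(t),c_2(s))$
is $C^\infty$ by Theorem~\ref{thm:boman}. So $g_k(t)$ and $r_k(t,h)$ are
smooth on $F$, and Taylor's formula gives
\[(g_k(t)\circ c_2)^{(i)}(s)=\partial_t^k\partial_s^iH(t,s),\qquad
(r_k(t,h)\circ c_2)^{(i)}(s)=
\tfrac12\,\partial_t^{k+2}\partial_s^iH(\tau,s)\]
for some $\tau$ between $t$ and $t+h$. Hence $g_k(t)$ and $r_k(t,h)$ stay
in bounded subsets of $\Sm(F,\R)$ when $t$ is bounded and $0<|h|\leq1$.

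Applying $u$, the bound on $r_k$ shows that $u(g_k(t))$ has derivative
$u(g_{k+1}(t))$. So $f_u\circ c_1$ is $C^\infty$, with $k$th derivative
$u(g_k(t))$. By the bound on $g_k$, this derivative is bounded when $t$ and
$u$ range over bounded sets. Therefore $u\mapsto f_u$ is a bornological
linear map into $\Sm(E,\R)$, and the assertions about $\beta$ follow.
\end{prf}

\begin{thm}\label{thm:seely}
The category $\Con$ is a model of intuitionistic linear logic, with
$\mm(\delta_x\ox\delta_y)=\delta_{(x,y)}$ and $\mm_0(1)=\delta_0$.
\end{thm}
\begin{prf}{}
The function $j(x,y)=\delta_x\ox\delta_y$ has total image by
Theorem~\ref{thm:smcc}. If $\ell$ is a bornological linear functional on
$\bang(E\times F)$, then $\ell\circ\delta$ is smooth on $E\times F$. By
Lemma~\ref{lem:fubini}, it equals $\lambda_\ell\circ j$ for some
$\lambda_\ell\in(\bang E\ox\bang F)'$. Lemma~\ref{lem:ext} now gives $\mm$.

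In the other direction, $j$ is smooth because $\delta$ and $\ox$ are. So
Theorem~\ref{thm:adj} gives a map sending $\delta_{(x,y)}$ to
$\delta_x\ox\delta_y$. The two composites fix total sets, hence are
identities. Also $\bang0=\R\delta_0$, so $\mm_0$ is an isomorphism.

By totality, the remaining equations can be checked on tensors of Dirac
distributions. Naturality holds there by the formula for $\bang T$. In each
diagram for a symmetric monoidal functor, both paths give the Dirac
distribution at the same tuple. Both sides of (\ref{eq:seely}) send
$\delta_x\ox\delta_y$ to $\delta_{(\delta_x,\delta_y)}$.
\end{prf}

The maps of Section~\ref{sec:def} are accordingly
\[\Delta(\delta_x)=\delta_x\ox\delta_x,\qquad e(\delta_x)=1,\qquad
\nabla(\delta_x\ox\delta_y)=\delta_{x+y},\qquad\nu(1)=\delta_0.\]
On Dirac distributions, the laws of a bialgebra modality are immediate
from these formulas and the laws of addition in $E$. We can now prove the
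main theorem.

\begin{thm}[Blute, Ehrhard and Tasson]\label{thm:main}
The Seely model $\Con$ is a differential category. Its codereliction is
\[\coder(v)=\lim_{t\rarr0}\frac{\delta_{tv}-\delta_0}{t},\]
and its deriving transformation is $\dd=(\coder\ox1);\nabla$.
\end{thm}
\begin{prf}{}
We have $\coder=d\delta(0)$. By Theorem~\ref{thm:adj} and
Lemma~\ref{lem:chain}, the limit exists in $\bang E$ and defines a map of
$\Con$. Differentiating $\bang T(\delta_{tv})=\delta_{tTv}$ shows that
$\coder$ is natural, and hence so is $\dd$.

Fix $x,v\in E$, and consider the smooth curve
$\gamma(t)=\delta_{x+tv}=\nabla(\delta_{tv}\ox\delta_x)$. Put
$w=\gamma'(0)$. By Corollary~\ref{cor:curve},
\begin{equation}\label{eq:d}
w=d\delta(x)(v)=\nabla(\coder(v)\ox\delta_x)=\dd(v\ox\delta_x).
\end{equation}
Now differentiate each identity on the left at $t=0$:
\[\begin{array}{lcl}
e(\gamma(t))=1 &\mbox{gives}& e(w)=0,\\[3pt]
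\Delta(\gamma(t))=\gamma(t)\ox\gamma(t) &\mbox{gives}&
\Delta(w)=w\ox\delta_x+\delta_x\ox w,\\[3pt]
\epsilon(\gamma(t))=x+tv &\mbox{gives}& \epsilon(w)=v,\\[3pt]
\rho(\gamma(t))=\delta_{\gamma(t)} &\mbox{gives}&
\rho(w)=d\delta(\delta_x)(w)=\dd(w\ox\rho(\delta_x)).
\end{array}\]
Each line uses Corollary~\ref{cor:curve}. The last also uses the chain
rule of Lemma~\ref{lem:chain} for
$\delta\colon\bang E\rarr\bang\bang E$, followed by (\ref{eq:d}) for the
space $\bang E$.

The equations on the right are [d.1]--[d.4] evaluated at $v\ox\delta_x$,
and these elements form a total set. Equation [d.5] holds because $\nabla$
is associative and commutative. For $x=0$ we have $w=\coder(v)$, and the
first three lines are [dC.1]--[dC.3]. Finally, [dC.4] is [d.4] with the
definition of $\dd$ written out.
\end{prf}

\section{Conclusion}

Cartesian closedness, from which \cite{BET} obtains the Seely isomorphism,
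is now a consequence of it. Indeed, there are natural bijections
\[\Sm(E\times F,G)\cong\Con(\bang E\ox\bang F,G)\cong
\Con(\bang E,L(\bang F,G))\cong\Sm(E,L(\bang F,G)).\]
That paper notes this implication, but could not use it as an independent
proof, since its construction of the model depends on the exponential law.
Similarly, if $f\colon E\rarr F$ is smooth, transposing $\dd;\tilde f$
gives a map $\bang E\rarr L(E,F)$ which sends $\delta_x$ to $df(x)$. So
$df\colon E\rarr L(E,F)$ is smooth.

Boman's theorem, on the other hand, is part of what has to be proved. For
$E=F=\R$, the Seely isomorphism writes any function smooth along curves as
$\beta(\delta_s,\delta_t)$, with $\beta$ bilinear and bornological. By
Corollary~\ref{cor:curve}, such a function has locally bounded partial
derivatives of all orders, so it is $C^\infty$. Every proof that $\Con$ is
a Seely model must therefore contain Theorem~\ref{thm:boman} or quote a
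result which implies it.

\begin{thebibliography}{99}

\bibitem{BCLS} R.~Blute, J.R.B.~Cockett, J.-S.P.~Lemay, R.A.G.~Seely.
Differential categories revisited. {\it Applied Categorical Structures} 28
(2020), 171--235. arXiv:1806.04804.

\bibitem{BCS} R.~Blute, J.R.B.~Cockett, R.A.G.~Seely. Differential
categories. {\it Mathematical Structures in Computer Science} 16 (2006),
1049--1083.

\bibitem{BET} R.~Blute, T.~Ehrhard, C.~Tasson. A convenient differential
category. {\it Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle
Cat\'egoriques} 53 (2012), 211--232. Our references are to the version
arXiv:1006.3140.

\bibitem{Bom} J.~Boman. Differentiability of a function and of its
compositions with functions of one variable. {\it Mathematica
Scandinavica} 20 (1967), 249--268.

\bibitem{ER1} T.~Ehrhard, L.~Regnier. The differential lambda-calculus.
{\it Theoretical Computer Science} 309 (2003), 1--41.

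\bibitem{ER2} T.~Ehrhard, L.~Regnier. Differential interaction nets.
{\it Theoretical Computer Science} 364 (2006), 166--195.

\bibitem{FK} A.~Fr\"olicher, A.~Kriegl. {\it Linear Spaces and
Differentiation Theory}. Wiley, 1988.

\bibitem{Hor} L.~H\"ormander. {\it The Analysis of Linear Partial
Differential Operators I}. Springer, 1983.

\bibitem{Ker} M.~Kerjean. A logical account for linear partial
differential equations. In {\it Logic in Computer Science (LICS)}, 2018.

\bibitem{KT} M.~Kerjean, C.~Tasson. Mackey-complete spaces and power
series: a topological model of differential linear logic.
{\it Mathematical Structures in Computer Science} 28 (2018).
arXiv:1507.03262.

\bibitem{Kol} J.~Koleilat. A fibrational perspective on differential linear
logic. arXiv:2605.07858, 2026.

\bibitem{KM} A.~Kriegl, P.W.~Michor. {\it The Convenient Setting of Global
Analysis}. American Mathematical Society, 1997.

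\bibitem{Mel} P.-A.~Melli\`es. Categorical semantics of linear logic.
{\it Panoramas et Synth\`eses} 27, Soci\'et\'e Math\'ematique de France,
2009.

\bibitem{Rud} W.~Rudin. {\it Functional Analysis}, second edition.
McGraw-Hill, 1991.

\end{thebibliography}

\end{document}
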